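\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
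\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Uniform index theorems for iterated Galois groups]{Uniform index
theorems for iterated Galois groups over all preperiodic points of a
unicritical polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x)=x^q+c$, where $q$ is a power of a prime $p\ge5$ and $c$ is a
nonzero integer. For each algebraic number $\beta$ that is strictly
preperiodic under $f$, the Galois group $G_\infty(\beta)$ of the
iterated preimages of $\beta$ over $\Q(\beta,\mu_q)$ is a subgroup of
the infinite wreath power $[C_q]^\infty$. Han and Tucker proved that
its index is finite.

We show that the index is bounded independently of $\beta$, and that it
equals $1$ once the tail of $\beta$ is longer than a constant depending
only on $f$. There is no restriction on the degree or the period of
$\beta$. This is a dynamical counterpart of Serre's theorem that the
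$\ell$-adic representations of a non-CM elliptic curve are surjective
for all large $\ell$. For $p$ outside a finite set depending on the
ground field, the same results hold over every totally real field, and
over every number field when $p$ divides $c$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Let $K$ be a number field with ring of integers $\fo_K$, let $q>1$ be a
power of a prime $p$, and let $f(x)=x^q+c$ with $c\in\fo_K$. For a
point $\beta\in\Kbar$ outside the forward orbit of $0$, put
\[
K_0(\beta)=K(\beta,\mu_q),\qquad
K_n(\beta)=K_0(\beta)\bigl(f^{-n}(\beta)\bigr),
\]
and let $G_n(\beta)=\Gal(K_n(\beta)/K_0(\beta))$. The inverse limit
$G_\infty(\beta)$ of these groups acts on the tree of iterated
preimages of $\beta$. This makes it a closed subgroup of
$[C_q]^\infty$, the infinite iterated wreath product of cyclic groups
of order $q$.

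The model for the study of such groups is Serre's work \cite{Serre} on
an elliptic curve without complex multiplication. Serre proved two
things about the $\ell$-adic representations of the curve: each has
open image, and all but finitely many are surjective. In particular,
their indices are uniformly bounded.

Most work on iterated Galois groups has followed the first of these
statements, with a single base point; see the survey \cite{Jones}.
Odoni \cite{Odoni} and Stoll \cite{Stoll92,Stoll26} studied when
$x^2+c$ has a surjective representation at the base point $0$. General
finite index theorems are known over function fields, or under
diophantine conjectures together with eventual stability
\cite{BT,BDGHT}, and Peng and Tucker \cite{PT} have begun a theory of
isogenies. The result closest to ours is the following unconditional
theorem. Recall that $\beta$ is \textbf{strictly preperiodic} if its
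forward orbit is finite but it is not periodic.

\begin{thm}[{Han and Tucker \cite[Theorem 1.2]{HT}}]\label{HT}
If $0$ is not preperiodic for $f$ and $\beta\in\Kbar$ is strictly
preperiodic, then $[[C_q]^\infty:G_\infty(\beta)]<\infty$.
\end{thm}

(In \cite{HT} the ground field is $K(\beta)$, and the ambient group is
enlarged accordingly. The index is the same.) A single polynomial $f$
has infinitely many cycles, and each cycle carries its own trees of
preperiodic points, much as an elliptic curve carries one Tate module
for each prime. The second of Serre's statements therefore suggests the
following question.

\begin{question}\label{question}
Fix $f$ with $0$ not preperiodic. As $\beta$ ranges over all strictly
preperiodic points in $\Kbar$, is the index of $G_\infty(\beta)$ in
$[C_q]^\infty$ bounded? Is it almost always $1$?
\end{question}

The proof of Theorem \ref{HT} applies Faltings' theorem over a field
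containing $\beta$. As the cycle varies, the degree of this field tends
to infinity, and the proof gives no control on the index. Our main
result answers both parts of Question \ref{question} for a large class
of polynomials.

We first fix some notation. The \textbf{tail length} $t(\beta)$ of a
preperiodic point is the least $t\ge0$ such that $f^t(\beta)$ is
periodic. All points of a cycle generate the same extension of $K$, and
we write $D(\beta)=[K(f^{t(\beta)}(\beta)):K]$ for its degree. Let
$\Sigma(\Q)=\{2,3\}$. For $K\ne\Q$, let $\Sigma(K)$ be the set of
primes that are at most $\max(5,[K:\Q])$, or ramify in $K$, or divide
the order of one of the algebraic $K$-groups $\mathrm{K}_2(\fo_K)$,
$\mathrm{K}_4(\fo_K)$, $\mathrm{K}_6(\fo_K)$. These groups are finite
by theorems of Quillen and Borel (see \cite{Weibel}), so $\Sigma(K)$ is
a finite set.

\begin{thm}\label{main}
Let $K$ be a number field, let $q$ be a power of a prime
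$p\notin\Sigma(K)$, and let $f(x)=x^q+c$ with $c\in\fo_K$ and $0$ not
preperiodic. Assume that $K$ is totally real or that $p$ divides $c$.
Then there is a constant $C=C(K,f)$ such that, for every strictly
preperiodic $\beta\in\Kbar$,
\begin{enumerate}[(i)]
\item $[[C_q]^\infty:G_\infty(\beta)]\le C$; and
\item $G_\infty(\beta)=[C_q]^\infty$ if $t(\beta)>C$.
\end{enumerate}
\end{thm}

When $K$ has a real place and $q$ is odd, $f$ is increasing on the real
line, so $0$ is preperiodic only for $c=0$. Over $\Q$ the theorem thus
covers every $p\ge5$ and every nonzero integer $c$.

Part (ii) gives surjectivity at almost all preperiodic points. Indeed,
the number of points with tail length $t\ge1$ and eventual period $k$
is comparable to $q^{t+k}$. So among the preperiodic points whose
forward orbit has at most $N$ elements, those covered by (ii) make up a
proportion $1-O(1/N)$.

We can also locate the levels at which the Galois group might fail to
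be maximal.

\begin{thm}\label{levels}
Under the hypotheses of Theorem \ref{main}, there is a constant
$C=C(K,f)$ such that
\[
\Gal(K_n(\beta)/K_{n-1}(\beta))\cong C_q^{q^{n-1}}
\]
for every strictly preperiodic $\beta\in\Kbar$ and every $n\ge1$ with
\[
|n+t(\beta)-\log_qD(\beta)|>C.
\]
\end{thm}

These results are unconditional, but they do not settle Question
\ref{question} in full. They exclude $p=2$ and $p=3$, and for points
with short tails they bound the index without showing that it is $1$
with finitely many exceptions; see Remark \ref{limits}. They also say
nothing about base points with infinite forward orbit.

The proof rests on two estimates that point in opposite directions.
Write $c_i=f^i(0)$. If $G_\infty(\beta)$ is not the full group, then
the numbers $c_i-\beta$ satisfy a multiplicative relation modulo $p$-th
powers. Suppose that $t(\beta)=1$, that $D=D(\beta)$ is large, and that
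$m$ and $n$ are the least and greatest indices in the relation. We show
that
\[
q^n\ll D\qquad\text{and}\qquad q^n\gg D,
\]
and that the second bound improves to $q^n\gg mD$ if the relation
satisfies a congruence condition. A relation at a point of tail length
$t\ge2$ yields, on taking norms, such a relation with $m\ge t$. This
bounds $t$.

The upper bound replaces Faltings' theorem by Runge's method, in the
form over number fields due to Bombieri \cite{Bombieri}, applied to a
curve whose genus grows with $D$. Runge's method requires a true $p$-th
power, rather than a $p$-th power up to units and ideal classes. We
obtain one by passing to suitable eigenspaces for
$\Gal(K(\mu_p)/K)$. The combination of cyclotomic annihilators with
Runge's method recalls Mih\u{a}ilescu's solution of Catalan's equation
\cite{Mih}.

The lower bound is a quantitative Hilbert irreducibility statement at
periodic points, in the spirit of the theorem of Dvornicich and Zannier
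\cite{DZ} at roots of unity. It uses the fact that an iterate of $f$
acts on the periodic points as a power of Frobenius at every prime
above a given $p$-adic place. The idea of playing a Frobenius
congruence against the product formula comes from Dobrowolski
\cite{Dob} and Amoroso and Dvornicich \cite{AD}.

The paper is organized as follows. Section \ref{prelim} collects facts
about wreath products, periodic points, and class groups. Section
\ref{prim} proves the upper bound, as a theorem on primitive prime
divisors. Section \ref{ram} establishes the congruence condition and
the lower bound. In Section \ref{proofs} we combine the two and deduce
Theorems \ref{main} and \ref{levels}. Section \ref{multi} gives a
version for several base points.

\section{Preliminaries}\label{prelim}

From now on $K$ and $f$ satisfy the hypotheses of Theorem \ref{main}.
In particular, $p\ge5$ and $p$ is unramified in $K$. All implied
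constants depend only on $K$ and $f$.

We write $h$ for the absolute logarithmic Weil height. The numbers
$c_i=f^i(0)$ are distinct, and $h(c_i)=q^i\hat h_f(0)+O(1)$, where the
canonical height $\hat h_f(0)$ is positive. Periodic points are nonzero
algebraic integers, and there is a constant $\rho\ge1$ such that
$|\iota(z)|^q\le\rho$ for every periodic point $z$ and every embedding
$\iota:\Kbar\to\C$. By Northcott's theorem, only finitely many periodic
points have degree below a given bound.

\subsection{Wreath products}

Let $\beta$ be strictly preperiodic. Its preimage tree is a complete
$q$-ary tree, and the children of each vertex form an orbit under
multiplication by $\mu_q$. Let $W(\beta)$ be the group of automorphisms
of the tree that commute with this action of $\mu_q$ on the non-root
vertices, and let $W_n(\beta)$ be its quotient acting on the first $n$
levels. Then $W(\beta)\cong[C_q]^\infty$ is a pro-$p$ group containing
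$G_\infty(\beta)$.

Choose a child $v^+$ of each vertex $v$. For $\sigma\in W(\beta)$ and
$i\ge1$, set
\[
\chi_i(\sigma)=\prod_{v\in f^{-(i-1)}(\beta)}
\frac{\sigma(v^+)}{(\sigma v)^+}\in\mu_q .
\]
By the usual computation of the abelianization of a wreath product, the
characters $\chi_1,\dots,\chi_n$ identify the abelianization of
$W_n(\beta)$ with $\mu_q^n$. Since $q$ is odd,
\[
\Bigl(\prod_v v^+\Bigr)^q=\prod_v(v-c)=-(c_i-\beta).
\]
So on Galois elements, $\chi_i^{q/p}$ is the Kummer character attached
to a $p$-th root of $c_i-\beta$.

\begin{defn}
A \textbf{relation} for $\beta$ is a nonzero, finitely supported
sequence $e=(e_i)_{i\ge1}$ in $\F_p$ such that
$\prod_i(c_i-\beta)^{e_i}$ is a $p$-th power in $K_0(\beta)$. We write
$\min e$ and $\max e$ for the least and greatest $i$ with $e_i\ne0$.
\end{defn}

The next lemma is a standard extension of Stoll's criterion
\cite{Stoll92} for quadratic polynomials.

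\begin{lem}\label{criterion}
Let $\beta$ be strictly preperiodic.
\begin{enumerate}[(i)]
\item $G_n(\beta)=W_n(\beta)$ if and only if $\beta$ has no relation
$e$ with $\max e\le n$. In that case, any element of
$K_0(\beta)^\times$ that is a $p$-th power in $K_n(\beta)$ lies in the
group generated by $c_1-\beta,\dots,c_n-\beta$ and the $p$-th powers.
\item Let $V$ be a finite set of strictly preperiodic points, and let
$K'$ be a number field containing $K(V,\mu_q)$. Let $H$ be the image of
$\Gal(\Kbar/K')$ in $\prod_{\gamma\in V}W(\gamma)$. The continuous
characters $\prod_\gamma W(\gamma)\to\mu_p$ that are trivial on $H$
correspond to the finitely supported arrays $(e_{\gamma,i})$ in $\F_p$
for which $\prod_{\gamma,i}(c_i-\gamma)^{e_{\gamma,i}}$ is a $p$-th
power in $K'$. If the only such array is zero, then $H$ is the whole
product.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous characters with values in $\mu_p$ have the
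$\chi_i^{q/p}$ of the various factors as a basis. A proper closed
subgroup of a pro-$p$ group lies in the kernel of a nontrivial
character of order $p$. Both parts now follow from Kummer theory.
\end{proof}

A point of tail length $1$ has the form $\zeta z$, where $z$ is
periodic and $1\ne\zeta\in\mu_q$. Both $z$ and $\zeta$ lie in
$K(\zeta z)$, so $K(\beta)$ contains $\mu_p$ for every strictly
preperiodic $\beta$. The extension $K_0(\beta)/K(\beta)$ is cyclic. If
it is nontrivial, its subextension of degree $p$ is generated by a
$p$-th root of a root of unity. Hence any relation $e$ for $\beta$
satisfies
\begin{equation}\label{descent}
\prod_i(c_i-\beta)^{e_i}\in
\zeta'\cdot K(\beta)^{\times p}
\qquad\text{for some }\zeta'\in\mu_q\cap K(\beta).
\end{equation}

\subsection{Periodic points modulo $p$}

Put $F=K(\mu_p)$ and $\delta=[F:\Q]$. Fix a prime $\fp$ of $K$ above
$p$. It is totally ramified in $F$, and we let $\fq$ be the prime of
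$F$ above it.

Let $\fP$ be any prime of $\Kbar$ above $p$. The derivative of
$f^k(x)-x$ is $-1$ modulo $p$, so distinct periodic points have
distinct reductions modulo $\fP$. It follows that $K(z)/K$ is
unramified above $p$ for every periodic $z$. Thus $K(z)$ is linearly
disjoint from $\Q(\mu_q)$ over $\Q$, and $[F(z):F]=D(z)$.

It also follows that only finitely many periodic points have a
reduction of bounded degree at some prime above $p$. We may therefore
choose $D_0$ with the following property: if $z$ is periodic and
$D(z)\ge D_0$, then for every $\fP\mid p$ the reduction of $z$ has
degree at least $\Nm(\fP\cap K)$ over the residue field of
$\fP\cap K$. In particular, $z-b$ is then a unit at all primes above
$p$, for every $b\in\fo_K$. We call a preperiodic point $\beta$
\textbf{large} if $D(\beta)\ge D_0$. We will increase $D_0$ finitely
many times.

\begin{lem}\label{frobenius}
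There is an iterate $g=f^\ell$, with $\ell\ge1$, that has the following
property. For every periodic point $z$, the field $E=F(z)$ has an
$F$-automorphism $\varphi$ with $\varphi(z)=g(z)$. For every prime
$\fQ$ of $E$ above $\fq$, this automorphism extends to an element of
$\Gal(E_\fQ/F_\fq)$.
\end{lem}

\begin{proof}
Choose $a\ge1$ such that $q^a$ is a power of $\Nm\fp$. Modulo $\fp$ we
have $f^a(x)\equiv x^{q^a}+c_a$, and so $f^{ap}(x)\equiv x^{q^{ap}}$.
Take $\ell=ap$. The unramified extension $E_\fQ/F_\fq$ has an
automorphism that induces $x\mapsto x^{q^\ell}$ on the residue field.
It sends $z$ to a periodic point congruent to $g(z)$, hence to $g(z)$.
Its restriction to $E$ is therefore an automorphism of $E$ that does
not depend on $\fQ$.
\end{proof}

\subsection{Cyclotomic eigenspaces}

Let $\Delta=\Gal(F/K)=\{\sigma_a:a\in\F_p^\times\}$, where $\sigma_a$
raises $p$-th roots of unity to the power $a$. For a
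$\Z_p[\Delta]$-module $A$, let $A^{(j)}$ be the eigenspace for the
$j$-th power of the Teichm\"uller character. Define
\[
J=\begin{cases}
\{p-2\}&\text{if }K=\Q,\\
\{p-4,p-2\}&\text{if $K\ne\Q$ is totally real},\\
\{2,3\}&\text{otherwise}.
\end{cases}
\]
Since $p\notin\Sigma(K)$, we have $J\subseteq\{2,\dots,p-2\}$ and
\begin{equation}\label{rungecondition}
p^{|J|}>\delta.
\end{equation}

Let $\cU\subseteq F^\times/F^{\times p}$ be the group of classes whose
valuation is divisible by $p$ at every prime not above $p$. Let
$\cU_0\subseteq\cU$ consist of the classes that become trivial in every
completion above $p$.

\begin{lem}\label{classgroup}
Let $j\in J$. If $K$ is totally real, then $\cU^{(j)}=0$. Otherwise
$\cU_0^{(j)}=0$.
\end{lem}

\begin{proof}
Let $\Cl$ be the $p$-part of the class group of $\fo_F[1/p]$. When
$K=\Q$, Herbrand's theorem \cite[Theorem 6.17]{Washington} says that
$\Cl^{(p-k)}=0$ for even $k$ with $2\le k\le p-3$, unless $p$ divides
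the Bernoulli number $B_k$. As $B_2=1/6$, we get $\Cl^{(-1)}=0$.

When $K\ne\Q$, we claim that $\Cl^{(1-i)}=0$ for $i=2,3,4$. For odd $p$
and $i\ge2$, the $p$-part of $\mathrm{K}_{2i-2}(\fo_K)$ is isomorphic
to the \'etale cohomology group $H^2(\fo_K[1/p],\Z_p(i))$; see
\cite[Chapter VI, \S8]{Weibel}. (We need only a surjection, which goes
back to Soul\'e \cite{Soule}.) The $p$-cohomological dimension of
$\fo_K[1/p]$ is $2$, so our assumption on $p$ gives
\[
0=H^2(\fo_K[1/p],\mu_p^{\otimes i})
=\bigl(H^2(\fo_F[1/p],\mu_p)\otimes\mu_p^{\otimes(i-1)}\bigr)^\Delta.
\]
The Kummer sequence embeds $\Cl/p\Cl$ in $H^2(\fo_F[1/p],\mu_p)$, and
the claim follows.

Suppose that $K$ is totally real. There is an exact sequence of
$\Delta$-modules
\[
0\to\fo_F[1/p]^\times\otimes\F_p\to\cU\to\Cl[p]\to0,
\]
and $\Cl^{(j)}=0$. So a class in $\cU^{(j)}$ is represented by some
$u\in\fo_F[1/p]^\times$. Since $j$ is odd, $u^2$ and $u/\sigma_{-1}(u)$
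have the same class. The latter is a unit, because $\Delta$ fixes each
prime above $p$, and all its complex absolute values are $1$. It is
therefore a root of unity, and its class lies in $\cU^{(1)}$. Hence the
class of $u$ is trivial.

Suppose that $K$ is not totally real. A nontrivial class in
$\cU_0^{(j)}$ defines an unramified cyclic extension of $F$ of degree
$p$ in which the primes above $p$ split. By Kummer duality and class
field theory, its Galois group is a quotient of $\Cl^{(1-j)}=0$, a
contradiction.
\end{proof}

For $2\le j\le p-2$, both $\sum_a a^{-j}$ and $\sum_a a^{1-j}$ vanish
in $\F_p$, where $a$ runs over $\F_p^\times$. So we can fix integers
$n_{j,a}$ with
\begin{equation}\label{exponents}
n_{j,a}\equiv a^{-j}\pmod p,\qquad \sum_an_{j,a}=0,\qquad
\sum_a a\,n_{j,a}\equiv0\pmod p.
\end{equation}

Whenever we consider a point $\zeta z$ of tail length $1$, we use the
following notation. We write the order of $\zeta$ as $ps$, and put
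\[
\xi=\zeta^s,\qquad \pi=\xi-1,\qquad E=F(z),\qquad D=D(z),
\]
\[
\Theta_j(X,Y)=\prod_{a\in\F_p^\times}(X-\xi^aY)^{n_{j,a}}.
\]
Thus $\xi$ generates $\mu_p$, and $\pi$ is a uniformizer at every prime
of $E$ above $p$. By \eqref{exponents}, $\Theta_j(0,Y)=1$. We identify
$\Gal(E/K(z))$ with $\Delta$. The minimal polynomial of $\zeta$ over
$E$ is $x^s-\xi$, so
\begin{equation}\label{norm}
\begin{aligned}
\Nm_{K(z,\zeta)/E}(c_i-\zeta z)&=c_i^s-\xi z^s,\\
\prod_a\sigma_a(c_i^s-\xi z^s)^{n_{j,a}}&=\Theta_j(c_i^s,z^s).
\end{aligned}
\end{equation}
The class of $\Theta_j(c_i^s,z^s)$ lies in
$(E^\times/E^{\times p})^{(j)}$.

\section{Primitive prime divisors}\label{prim}

The goal of this section is Proposition \ref{primitive}. It is a
version of \cite[Proposition 3.1]{HT} in which the dependence on the
base point is explicit. We start with a form of Runge's theorem that is
linear in the degree.

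\begin{lem}\label{runge}
Let $D\ge1$. For $j\in J$, let $P_j\in\fo_F[X]$ be monic, with degree
divisible by $p$ and at most $p^2D$. Assume that the $P_j$ are
multiplicatively independent modulo $p$-th powers in $F(X)$, and that
all complex conjugates of their roots have absolute value at most
$\rho$. If $b\in\fo_F$ and every $P_j(b)$ is a $p$-th power in $F$,
then $h(b)\ll D$.
\end{lem}

\begin{proof}
By the \emph{size} of an algebraic number we mean the largest absolute
value of its conjugates. Write $P_j(b)=Y_j^p$ with $Y_j\in\fo_F$. Let
$y_j\in F((1/X))$ be the $p$-th root of $P_j$ with leading coefficient
$1$. For $\nu\in\{0,\dots,p-1\}^J$, write
\[
y^\nu=\prod_jy_j^{\nu_j}=\sum_{k\ge0}a_{\nu,k}X^{d_\nu-k},
\qquad d_\nu\le D':=2p^2D.
\]
By Kummer theory, the $y^\nu$ are linearly independent over $F(X)$. The
binomial series shows that $p^{2k}a_{\nu,k}\in\fo_F$. Cauchy's estimate
on the circle $|X|=2\rho$ shows that $a_{\nu,k}$ has size at most
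$2^{D'}(2\rho)^k$.

Call an embedding $\iota:F\to\C$ \emph{remote} if
$|\iota b|\ge4\rho$. For such $\iota$, the series $\iota y_j$ converges
at $\iota b$. So there is a tuple $\eta_\iota\in\mu_p^J$ with
\[
\iota Y_j=\iota(\eta_{\iota,j})\cdot(\iota y_j)(\iota b)
\qquad(j\in J).
\]

Put $L=2\delta D'$. We look for polynomials $R_\nu\in\fo_F[X]$ of
degree less than $L$, not all zero, such that the series
\[
S_\eta=\sum_\nu\eta^\nu R_\nu\,y^\nu
\]
involves only negative powers of $X$ whenever $\eta=\eta_\iota$ for a
remote $\iota$. This imposes at most
$\delta(L+D')=(\delta+\frac12)L$ linear equations. By
\eqref{rungecondition}, there are at least $(\delta+1)L$ unknowns.
After multiplication by $p^{2(L+D')}$, the equations have coefficients
in $\fo_F$ of size $\exp(O(D))$. Siegel's lemma \cite[\S2.9]{BG} gives
a nonzero solution in which the coefficients of the $R_\nu$ have size
$\exp(O(D))$.

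Let $\Lambda=\sum_\nu R_\nu(b)Y^\nu\in\fo_F$. If $\iota$ is remote,
then $\iota\Lambda$ is the value of $\iota S_{\eta_\iota}$ at
$\iota b$. The coefficient of $X^{-k}$ in this series has size at most
$\exp(O(D))(2\rho)^k$, so
\[
|\iota\Lambda|\le\frac{\exp(O(D))}{\max(1,|\iota b|)}.
\]
If $\iota$ is not remote, the same bound follows by estimating each
term of $\Lambda$. Hence
$|\Nm_{F/\Q}\Lambda|\le\exp(O(D)-\delta h(b))$. If $\Lambda\ne0$, this
gives $h(b)\ll D$.

Suppose that $\Lambda=0$. The product $S=\prod_{\eta\in\mu_p^J}S_\eta$
is a fixed polynomial expression, with integer coefficients, in the
$R_\nu$ and the $P_j$. It is thus a polynomial in $\fo_F[X]$ whose
coefficients have size $\exp(O(D))$. It is nonzero, since the $y^\nu$
are linearly independent. Moreover,
\[
S(b)=\prod_\eta\sum_\nu\eta^\nu R_\nu(b)Y^\nu=0.
\]
The height of a root of a nonzero polynomial exceeds the projective
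height of its coefficient vector by at most $\log2$. So again
$h(b)\ll D$.
\end{proof}

\begin{prop}\label{primitive}
There is a constant $C_1\ge1$ with the following property. Let
$\beta=\zeta z$ be a large point of tail length $1$, and suppose that
$q^n>C_1D$. Then there is a prime $\fl\nmid p$ of $K_0(\beta)$ such
that
\begin{enumerate}[(1)]
\item $v_\fl(c_n-\beta)$ is not divisible by $p$; and
\item $v_\fl(c_i-\beta)=0$ for all $i\ne n$.
\end{enumerate}
In particular, every relation $e$ for $\beta$ satisfies
$q^{\max e}\le C_1D$.
\end{prop}

\begin{proof}
If a prime $\fl$ divides two of the numbers $c_i-\beta$, then $\beta$
is periodic modulo $\fl$. Since $z$ is periodic and $f(\beta)=f(z)$, we
get $\beta\equiv z\pmod\fl$, so $\fl$ divides $pz$. It is therefore
enough to find a prime $\fl\nmid pz$ that satisfies (1). We suppose
that there is none, and show that $q^n\ll D$.

The extension $K_0(\beta)/K(z,\zeta)$ is unramified away from $p$. By
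\eqref{norm}, the valuation of $\Theta_j(c_n^s,z^s)$ is therefore
divisible by $p$ at every prime of $E$ not dividing $pz$.

Now let $\fl$ be a prime of $E$ with $\fl\mid z$ and $\fl\nmid p$. We
claim that $v_\fl(c_n^s-\xi^az^s)$ is the same for all
$a\in\F_p^\times$. This is clear if $c_n$ is a unit at $\fl$.
Otherwise, $f^n$ maps the maximal ideal $\fm$ of the local ring at
$\fl$ into itself. For distinct $x,x'\in\fm$ we have
\[
v_\fl(f^n(x)-f^n(x'))\ge v_\fl(x^q-x'^q)>v_\fl(x-x').
\]
As $z\in\fm$ is periodic, this forces $f^n(z)=z$. Taking $x=0$ and
$x'=z$, we find that $c_n/z\equiv1\pmod\fl$. Hence
$v_\fl(c_n^s-\xi^az^s)=s\,v_\fl(z)$ for all $a\in\F_p^\times$, which
proves the claim. Since $\sum_an_{j,a}=0$, the element
$\Theta_j(c_n^s,z^s)$ is a unit at $\fl$.

For $j\in J$, it follows that the class of
$u_j=\Nm_{E/F}\Theta_j(c_n^s,z^s)$ lies in $\cU^{(j)}$. If $K$ is not
totally real, then $p$ divides $c$, and hence $c_n$. In this case
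\eqref{exponents} gives, at every prime above $p$,
\[
\Theta_j(c_n^s,z^s)
=\prod_a\Bigl(1-\xi^{-a}\frac{c_n^s}{z^s}\Bigr)^{n_{j,a}}
\equiv1-\frac{c_n^s}{z^s}\sum_an_{j,a}\xi^{-a}
\equiv1\pmod{p\pi^2}.
\]
The same congruence holds for $u_j$. A local unit congruent to $1$
modulo $p\pi^2$ is a $p$-th power, so the class of $u_j$ lies in
$\cU_0^{(j)}$. In all cases, Lemma \ref{classgroup} shows that $u_j$ is
a $p$-th power in $F$.

Let $m_{j,a}$ be the least positive residue of $n_{j,a}$ modulo $p$,
and put
\[
P_j(X)=\prod_{a\in\F_p^\times}\prod_{z'}(X-\xi^az'^s)^{m_{j,a}}
\in\fo_F[X],
\]
where $z'$ runs over the $D$ conjugates of $z$ over $K$. The degree of
$P_j$ is divisible by $p$ and at most $p^2D$. The value $P_j(c_n^s)$
has the same class as $u_j$, so it is a $p$-th power.

The numbers $\xi^az'^s$ are pairwise distinct. Indeed,
$\xi^az'^s=\xi^{a'}z''^s$ implies $f(z')=f(z'')$, hence $z'=z''$ and
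$a=a'$. The vectors $(a^{-j})_a$, for $j\in J$, are linearly
independent over $\F_p$. So the $P_j$ are independent modulo $p$-th
powers. Lemma \ref{runge} gives $h(c_n^s)\ll D$, and thus $q^n\ll D$.
\end{proof}

\section{Ramification and Frobenius}\label{ram}

We now study relations locally at $\fp$. Ramification imposes linear
conditions on a relation. These conditions make an associated rational
function $p$-adically close to $1$, and Frobenius then singles out one
of its $p$-th roots at all primes above $\fp$ at once.

\begin{defn}
A finitely supported sequence $e$ in $\F_p$ is \textbf{balanced} if
\[
\sum_{i\,:\,c_i\equiv b\ (\mathrm{mod}\ \fp)}e_i=0
\]
for every $b\in\fo_K/\fp$. It is \textbf{weakly balanced} if this holds
for every $b\ne0$.
\end{defn}

The proof of the next lemma starts from an Eisenstein argument of the
kind that Jones and Levy \cite{JL} use to prove eventual stability.

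\begin{lem}\label{balanced}
Let $\beta$ be a large strictly preperiodic point. Every relation for
$\beta$ is weakly balanced. If $t(\beta)\ge2$, every relation for
$\beta$ is balanced.
\end{lem}

\begin{proof}
Let $t=t(\beta)$ and $f^{t-1}(\beta)=\zeta z$. Let $z'$ be the periodic
point with $f^{t-1}(z')=z$. Fix a prime of $\Kbar$ above $\fp$, and let
$\mathcal K=K_\fp(z)$, an unramified extension of $\Q_p$ with residue
field $\mathbf k$.

The polynomial $f^{t-1}(z'+x)-\zeta z$ is monic, has constant term
$(1-\zeta)z$, and has all other coefficients divisible by $p$. Since
$z$ is a unit, it is Eisenstein over $\mathcal K(\zeta)$. Thus
$\varpi=\beta-z'$ is a uniformizer of $\mathcal K(\beta)$, and this
field is totally ramified over $\mathcal K$ of degree at least
$(p-1)q^{t-1}$. Its ring of integers modulo $\varpi^2$ is
$\mathbf k[\varpi]/(\varpi^2)$, and the integers of $\mathcal K$ map
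into the subring $\mathbf k$.

On units, the map $\lambda(x+y\varpi)=y/x$ is a homomorphism to the
additive group $\mathbf k$, so it kills $p$-th powers. Applying it to
\eqref{descent}, and writing a bar for reduction, we get
\[
\sum_i\frac{e_i}{\bar z'-\bar c_i}=\lambda(\zeta').
\]

If $t\ge2$, the valuation of $\zeta'-1$ is at least $p$ times that of
$\varpi$, because $\zeta'$ has order at most $q$. So
$\lambda(\zeta')=0$. If $t=1$, then $z'=z$ and $\zeta'$ is a power of
$\zeta=1+\varpi/z$. So $\lambda(\zeta')\in\F_p\cdot(1/\bar z')$.

Since $z'$ is large, the elements $1/(\bar z'-b)$, for
$b\in\fo_K/\fp$, are linearly independent over $\fo_K/\fp$. Comparing
coefficients proves the lemma.
\end{proof}

\begin{prop}\label{lower}
There is a constant $C_2\ge1$ such that, for $D_0$ sufficiently large,
the following holds. Let $e$ be a relation for a large point
$\beta=\zeta z$ of tail length $1$. Put $M=\min e$ if $e$ is balanced,
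and $M=1$ otherwise. Then
\[
q^{\max e}\ge MD/C_2 .
\]
\end{prop}

\begin{proof}
Let $n=\max e$. By Proposition \ref{primitive}, $n\ll\log D$. We write
$\Theta=\Theta_2$ and $n_a=n_{2,a}$. Let $g$ and $\varphi$ be as in
Lemma \ref{frobenius}, and let $\cO$ be the ring of integers of
$F_\fq$.

\medskip\noindent\emph{Step 1: a rational function.}
Divide the support of $e$ into classes according to the residue of
$c_i$ modulo $\fp$. On each class where the $e_i$ sum to zero, lift
them to integers with sum zero: take $1\le e_i\le p-1$ except at the
least index of the class. By Lemma \ref{balanced}, the only class that
may remain is that of the residue $0$, and there we take
$1\le e_i\le p-1$ throughout. Then $|e_i|\le p(n-i+1)$, and
\begin{equation}\label{lifts}
\sum_i|e_i|\le2pn,\qquad \sum_i|e_i|\,q^i\ll q^n.
\end{equation}

We assign a \emph{center} to each class. If the class has sum zero, its
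center is $c_{i'}^s$ for a chosen index $i'$ in the class. Otherwise
its center is $0$. Let $b_i$ be the center of the class of $i$. We
claim that
\begin{equation}\label{close}
c_i^s\equiv b_i\pmod{\fp^M}.
\end{equation}
This is clear if $M=1$. Otherwise $e$ is balanced, and $b_i=c_{i'}^s$
with $i,i'\ge M$. As $f$ permutes $\fo_K/\fp$, we have
$c_{i-M}\equiv c_{i'-M}\pmod\fp$. Each application of $f$ improves this
congruence by at least one power of $\fp$, and \eqref{close} follows.

Since $\Theta(0,Y)=1$, we may define
\[
\Psi(x)=\prod_i\Theta(c_i^s,x^s)^{e_i}
=\prod_i\Bigl(\frac{\Theta(c_i^s,x^s)}{\Theta(b_i,x^s)}\Bigr)^{e_i},
\qquad U(x)=\frac{\Psi(g(x))}{\Psi(x)}.
\]
By \eqref{lifts}, the function $U\in F(x)$ has degree $O(\log D)$.

We check that $U$ is not a $p$-th power in $\Kbar(x)$. Any root $x$ of
$c_i^s-\xi^ax^s$ satisfies $f(x)=c_{i+1}$. Let $x_0$ be a root of
$c_n^s-\xi x^s$. It is a simple root of this factor of $\Psi$, and is
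not a root of any other factor. Also $f(g(x_0))=c_{n+1+\ell}$, so
$g(x_0)$ is not a root of any factor. Hence $U$ has order $-e_nn_1$ at
$x_0$, which is prime to $p$.

Take the norm of \eqref{descent} to $E$, and apply
$\sum_an_a\sigma_a$. The latter operator kills $\mu_p$, by
\eqref{exponents}. Using \eqref{norm}, we obtain $\Psi(z)=w^p$ for some
$w\in E$. Put
\[
\eta=\varphi(w)/w\in E.
\]
Then $\eta^p=U(z)$. By \eqref{lifts},
\begin{equation}\label{heighteta}
h(\eta)\le 2h(w)\le h(\Psi(z))\ll q^n.
\end{equation}

\medskip\noindent\emph{Step 2: an expansion of $\eta$.}
Put
\[
\Gamma_0(Y)=\prod_b\prod_{a\in\F_p}(b-\xi^aY),\qquad
\Gamma(x)=\bigl(\Gamma_0(x^s)\,\Gamma_0(g(x)^s)\bigr)^3,
\]
where $b$ runs over the centers. The degree $d$ of $\Gamma$ is $O(1)$.
Since $z$ is large, $\Gamma(z)$ is a unit at every prime $\fQ$ of $E$
above $\fq$. Let
\[
\cA_k=\{T/\Gamma^k:\ T\in\cO[x],\ \deg T\le kd\}.
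\]
These $\cO$-modules increase with $k$, and
$\cA_k\cA_{k'}\subseteq\cA_{k+k'}$.

Fix $i$ in the support of $e$, let $Y$ be $x^s$ or $g(x)^s$, and put
$r_a=1/(b_i-\xi^aY)$ for $a\in\F_p$. Any product of at most three of
the functions $r_a$ and $Yr_a$ lies in $\cA_1$. We have
\[
r_a=r_0+(\xi^a-1)Yr_0^2+(\xi^a-1)^2Y^2r_0^2r_a,
\]
so \eqref{exponents} gives $\sum_{a\ne0}n_ar_a\in\pi^2\cA_1$. With
$\theta=c_i^s-b_i$, consider the series
\[
\frac1p\log\frac{\Theta(c_i^s,Y)}{\Theta(b_i,Y)}
=\sum_{k\ge1}\frac{(-1)^{k-1}\theta^k}{pk}\sum_{a\ne0}n_ar_a^k.
\]
We claim that its $k$-th term lies in $\pi^{1+kM}\cA_k$. By
\eqref{close}, $\theta$ is divisible by $\pi^{(p-1)M}$. For $k=1$, the
exponent of $\pi$ is at least $(p-1)(M-1)+2\ge M+1$. For $k\ge2$ we
have $1+v_p(k)\le k/2$, so the exponent is at least
\[
(p-1)(kM-1-v_p(k))\ge2kM\ge1+kM.
\]
This proves the claim.

Let $\psi(x)$ be the sum over $i$ of $e_i$ times this series, with
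$Y=x^s$. In each $E_\fQ$, it converges at $z$ and at $g(z)$ to a
multiple of $\pi^2$, and $\exp(\psi(z))^p=\Psi(z)$. So in $E_\fQ$ we
have $w=\varepsilon_\fQ\exp(\psi(z))$ for some
$\varepsilon_\fQ\in\mu_p$. By Lemma \ref{frobenius},
$\varphi(w)=\varepsilon_\fQ\exp(\psi(g(z)))$. The root of unity
cancels, and we get
\begin{equation}\label{branch}
\eta=\exp\bigl(\psi(g(z))-\psi(z)\bigr)
\quad\text{in $E_\fQ$, for every $\fQ\mid\fq$.}
\end{equation}

By the claim, $\psi(g(x))-\psi(x)=\pi\sum_{k\ge1}\pi^{kM}\alpha_k(x)$
with $\alpha_k\in\cA_k$. Since $\pi^k/k!\in\cO$ for all $k$, its
exponential has the form $\sum_{k\ge0}\pi^{kM}\alpha'_k(x)$ with
$\alpha'_k\in\cA_k$. We truncate this series at
\[
\kappa=\lfloor D/(4pd)\rfloor,
\]
which satisfies $\kappa\gg D$ if $D_0$ is large enough. This gives a
polynomial $T\in\cO[x]$ of degree at most $\kappa d$ such that
\begin{equation}\label{approx}
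\eta\equiv T(z)/\Gamma(z)^\kappa\pmod{\pi^{\kappa M}}
\quad\text{in $E_\fQ$, for every $\fQ\mid\fq$.}
\end{equation}

\medskip\noindent\emph{Step 3: an auxiliary function.}
Put $L=2\kappa d$. For $0\le k<L$, with base $q$ expansion
$k=\sum_jk_jq^j$, let
\[
\omega_k(x)=\prod_j\bigl(f^j(x)\bigr)^{k_j}.
\]
This is a monic polynomial of degree $k$ in $\fo_K[x]$. Its value at
$z$ is a product of $O(\log D)$ periodic points. So all conjugates of
$\omega_k(z)$ have absolute value at most $D^{O(1)}$.

Fix a $\Z$-basis of $\fo_F$, and let
$B=\lfloor(\Nm\fq)^{3\kappa M/(4\delta)}\rfloor$. Consider pairs
$(R_0,R_1)$ of $\fo_F$-linear combinations of
$\omega_0,\dots,\omega_{L-1}$ whose coefficients have coordinates in
$\{0,\dots,B\}$. The number of pairs is
\[
(B+1)^{4\kappa d\delta}>(\Nm\fq)^{3\kappa d\cdot\kappa M}.
\]
The polynomial $R_0\Gamma^\kappa+R_1T$ has degree less than
$3\kappa d$. So two of the pairs give the same polynomial modulo
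$\pi^{\kappa M}$. Their difference is a nonzero pair $(R_0,R_1)$, with
coordinates bounded by $B$ in absolute value, such that
\[
R_0\Gamma^\kappa+R_1T\in\pi^{\kappa M}\cO[x].
\]
Let $\Lambda=R_0(z)+R_1(z)\eta\in E$. By \eqref{approx}, we have
$v_\fQ(\Lambda)\ge\kappa M$ for every $\fQ\mid\fq$.

We show that $\Lambda\ne0$. Otherwise $R_0^p+R_1^pU$ vanishes at $z$.
This rational function is nonzero, since $U$ is not a $p$-th power. Its
numerator lies in $F[x]$ and has degree at most
\[
pL+\deg U\le D/2+O(\log D).
\]
For $D_0$ large enough this is less than $D=[F(z):F]$, a contradiction.

Finally, we apply the product formula to $\Lambda$. We have
$[E:\Q]=\delta D$ and
$\sum_{\fQ\mid\fq}\log\Nm\fQ=D\log\Nm\fq$. At all other finite places
$|\Lambda|\le\max(1,|\eta|)$, and at infinite places
$|\Lambda|\le B\,D^{O(1)}\max(1,|\eta|)$. Therefore
\[
\frac{\kappa M}{\delta}\log\Nm\fq\le h(\eta)+\log B+O(\log D).
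\]
The term $\log B$ is at most three quarters of the left side. By
\eqref{heighteta}, we get $MD\ll q^n+\log D$. For $D_0$ large enough,
this gives $MD\ll q^n$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

Put $t_0=\lceil C_1C_2\rceil$ and $N=t_0+2$. We increase $D_0$ a last
time, so that
\begin{equation}\label{D0}
D_0>C_2\,q^N.
\end{equation}
We begin by extending the two estimates to points of any tail length.

\begin{prop}\label{window}
Let $\beta$ be a large strictly preperiodic point, with $t=t(\beta)$
and $D=D(\beta)$.
\begin{enumerate}[(i)]
\item The polynomial $f^n(x)-\beta$ is irreducible over $K_0(\beta)$
for every $n$.
\item Every relation $e$ for $\beta$ satisfies
\[
D/C_2\le q^{\max e+t-1}\le C_1D.
\]
\item If $t>t_0$, then $G_\infty(\beta)=W(\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma$ be any large strictly preperiodic point. The sequence
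$(1,0,0,\dots)$ is not a relation for $\gamma$. If $t(\gamma)\ge2$,
this is because it is not balanced. If $t(\gamma)=1$, it follows from
Proposition \ref{lower} and \eqref{D0}. So $\gamma-c$ is not a $p$-th
power in $K_0(\gamma)$. As $p$ is odd, $f(x)-\gamma=x^q-(\gamma-c)$ is
irreducible over $K_0(\gamma)$. Applying this along a backward orbit of
$\beta$ proves (i).

Let $\beta_1=f^{t-1}(\beta)$. By (i) for $\beta_1$,
\[
\Nm_{K_0(\beta)/K_0(\beta_1)}(c_i-\beta)=c_{i+t-1}-\beta_1.
\]
So if $e$ is a relation for $\beta$, then shifting its indices by $t-1$
gives a relation $e'$ for $\beta_1$. Propositions \ref{primitive} and
\ref{lower}, applied to $e'$, prove (ii).

If $t\ge2$, then $e$ is balanced by Lemma \ref{balanced}. So is $e'$,
since $f$ permutes $\fo_K/\fp$. As $\min e'\ge t$, the same two
propositions give
\[
tD/C_2\le q^{\max e'}\le C_1D.
\]
Thus a point with $t>t_0$ has no relations, and (iii) follows from
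Lemma \ref{criterion}(i).
\end{proof}

A bound on the number of relations does not by itself bound the index.
To obtain one, we use the fact that the group is full at all
sufficiently deep vertices.

\begin{prop}\label{index}
If $\beta$ is a large point of tail length $1$, then
$[W(\beta):G_\infty(\beta)]\ll1$.
\end{prop}

\begin{proof}
By Proposition \ref{window}(ii), \eqref{D0}, and Lemma
\ref{criterion}(i), the group $G_N(\beta)$ equals $W_N=W_N(\beta)$. Let
$V=f^{-N}(\beta)$, and let $H$ be the kernel of
$G_\infty(\beta)\to W_N$. Then $H$ is a subgroup of
$\Pi=\prod_{\gamma\in V}W(\gamma)$, and
\[
[W(\beta):G_\infty(\beta)]=[\Pi:H].
\]
Let $\cR$ be the space of finitely supported arrays $(e_{\gamma,i})$ in
$\F_p$, with $\gamma\in V$ and $i\ge1$, for which
$\prod(c_i-\gamma)^{e_{\gamma,i}}$ is a $p$-th power in $K_N(\beta)$.
The group $W_N$ acts on $\cR$ by permuting $V$.

\medskip\noindent\emph{Step 1: every element of $\cR$ is constant on
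siblings.}
Let $v$ be a vertex at level $N-1$. Let $\tau\in W_N$ permute the
children of $v$ cyclically and fix all other vertices. Suppose that
$\tau$ moves some $e\in\cR$. Since $(\tau-1)^q=0$ on $\cR$, there is a
last nonzero term in the sequence $(\tau-1)^ke$, $k\ge1$. This term is
supported on the children of $v$, and is constant on them. So there is
a nonzero sequence $e'$ such that
\[
\prod_i(c_{i+1}-v)^{e'_i}=w^p\quad\text{for some }w\in K_N(\beta).
\]

Let $u=f(v)$. Let $P\subseteq W_N$ be the subgroup that fixes $u$ and
all its descendants; its fixed field is $K_2(u)$. Choose
$\sigma\in W_N$ that permutes the children of $u$ cyclically and moves
only descendants of $u$. Then $\sigma$ commutes with $P$.

An element of $P$ multiplies $w$ by some $\varepsilon\in\mu_p$. It
therefore multiplies $w'=\prod_{k=0}^{q-1}\sigma^k(w)$ by
$\varepsilon^q=1$. Hence $w'\in K_2(u)$, and
\[
w'^p=\prod_i(c_{i+2}-u)^{e'_i}.
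\]
But $t(u)=N-1>t_0$, so $G_\infty(u)=W(u)$. By Lemma
\ref{criterion}(i), the right side lies in the group generated by
$c_1-u$, $c_2-u$, and the $p$-th powers of $K_0(u)$. This gives a
relation for $u$, which is impossible.

\medskip\noindent\emph{Step 2: $\cR$ has bounded dimension.}
Let $\cR_0$ be the space of $W_N$-invariants in $\cR$. A nonzero
element of $\cR_0$ has the form $e_{\gamma,i}=e_i$, where
$\prod_i(c_{i+N}-\beta)^{e_i}$ is a $p$-th power in $K_N(\beta)$. By
Lemma \ref{criterion}(i), $\beta$ then has a relation with greatest
index $N+\max e$. By Proposition \ref{window}(ii), this leaves at most
$1+\log_q(C_1C_2)$ possible values of $\max e$. So
$\dim\cR_0\le1+\log_q(C_1C_2)$.

Choose a linear projection $\mathrm{pr}:\cR\to\cR_0$. The kernel of the
map $e\mapsto(\mathrm{pr}(\sigma e))_{\sigma\in W_N}$ is a submodule of
$\cR$ with no nonzero invariants. Since $W_N$ is a $p$-group, this
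kernel is zero. Hence $\dim\cR\le|W_N|\dim\cR_0\ll1$.

\medskip\noindent\emph{Step 3: $H$ contains the commutator subgroup of
$\Pi$.}
We use a commutator argument as in \cite{Ribet}. Let $\gamma\in V$.
Since $q\ge3$, there are disjoint subsets $V_1,V_2$ of
$V\setminus\{\gamma\}$, each containing one vertex from every set of
siblings. By Step 1, no nonzero element of $\cR$ is supported on
$V\setminus V_k$. So by Lemma \ref{criterion}(ii), $H$ maps onto the
product of the factors indexed by $V\setminus V_k$, for $k=1,2$.

Given $x_1,x_2\in W(\gamma)$, we can therefore choose $h_k\in H$ with
component $x_k$ at $\gamma$ and trivial components outside
$V_k\cup\{\gamma\}$. The commutator $[h_1,h_2]$ has component
$[x_1,x_2]$ at $\gamma$, and is trivial elsewhere. As $H$ is closed, it
contains the closed commutator subgroup of $\Pi$.

\medskip
It follows that $\Pi/H$ is an abelian pro-$p$ group of exponent
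dividing $q$. By Lemma \ref{criterion}(ii), its group of characters
with values in $\mu_p$ is isomorphic to $\cR$. Hence
$[\Pi:H]\le q^{\dim\cR}\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many points of tail length $1$ are not large, and Theorem
\ref{HT} applies to each of them. Together with Proposition
\ref{index}, this proves (i) for all points of tail length $1$. Closed
subgroups of finite index are open, so it also gives an integer $N_1$
such that
\begin{equation}\label{open}
G_\infty(\beta_1)\supseteq
\ker\bigl(W(\beta_1)\to W_{N_1}(\beta_1)\bigr)
\end{equation}
for each of the finitely many non-large points $\beta_1$ of tail length
$1$.

Now let $\beta$ have any tail length $t\ge1$, and put
$\beta_1=f^{t-1}(\beta)$. Restriction to the subtree at $\beta$ maps
the stabilizer of $\beta$ in $W(\beta_1)$ onto $W(\beta)$. It maps the
stabilizer of $\beta$ in $G_\infty(\beta_1)$ onto $G_\infty(\beta)$.
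Therefore
\[
[W(\beta):G_\infty(\beta)]\le[W(\beta_1):G_\infty(\beta_1)],
\]
which proves (i). Part (ii) follows from Proposition \ref{window}(iii)
if $\beta$ is large and $t>t_0$, and from \eqref{open} if $\beta$ is
not large and $t>N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
For points that are not large, $D(\beta)$ is bounded and the theorem
follows from \eqref{open}. So let $\beta$ be large, with $t=t(\beta)$
and $D=D(\beta)$. If $q^{n+t-1}<D/C_2$, then $G_n(\beta)=W_n(\beta)$,
by Proposition \ref{window}(ii) and Lemma \ref{criterion}(i).

It remains to treat the case $q^{n+t-1}>C_1D$. If level $n+t-1$ is
maximal for $f^{t-1}(\beta)$, then restriction to the subtree shows
that level $n$ is maximal for $\beta$. We may therefore assume that
$t=1$.

Let $\fl$ be the prime given by Proposition \ref{primitive}. For $i<n$,
the algebraic integers $c-v$, with $v\in f^{-(i-1)}(\beta)$, have
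product $c_i-\beta$. So they are units above $\fl$, and $\fl$ is
unramified in $K_{n-1}(\beta)$. Hence $c_n-\beta$ is not a $p$-th power
in $K_{n-1}(\beta)$.

Consider the dependencies modulo $p$-th powers in $K_{n-1}(\beta)$
among the numbers $c-v$, with $v\in f^{-(n-1)}(\beta)$. They form a
module over $\F_p$ for the $p$-group $G_{n-1}(\beta)$. If this module
were nonzero, it would contain a nonzero invariant vector. That vector
would be constant, by Proposition \ref{window}(i), and $c_n-\beta$
would be a $p$-th power. So the numbers $c-v$ are independent, and
Kummer theory gives
$\Gal(K_n(\beta)/K_{n-1}(\beta))\cong C_q^{q^{n-1}}$.
\end{proof}

\section{Several base points}\label{multi}

Han and Tucker \cite[Section 6]{HT} also prove a finite index theorem
for the joint action on finitely many disjoint trees. When the base
points enter their cycle through the same point, we obtain a bound that
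depends neither on the points nor on how many there are.

\begin{thm}\label{multitheorem}
Let $K$, $f$, and $C$ be as in Theorem \ref{main}. Let
$\alpha_1,\dots,\alpha_m$ be distinct strictly preperiodic points, none
in the forward orbit of another. Suppose that their forward orbits all
contain the same point $\beta$ of tail length $1$. Then the image of
$\Gal(\Kbar/K(\alpha_1,\dots,\alpha_m,\mu_q))$ in
$\prod_{k=1}^mW(\alpha_k)$ has index at most $C$.
\end{thm}

\begin{proof}
The trees rooted at the $\alpha_k$ are disjoint subtrees of the tree
rooted at $\beta$. So the subgroup $S\subseteq W(\beta)$ that fixes
every $\alpha_k$ maps onto $\prod_kW(\alpha_k)$. The group in question
is the image of $S\cap G_\infty(\beta)$, which has index at most $C$ in
$S$.
\end{proof}

\begin{rem}\label{limits}
The assumption $p\ge5$ provides an exponent $j\not\equiv0,1\pmod{p-1}$.
The condition $j\not\equiv0$ removes the primes dividing $z$, which may
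divide many of the $c_i-\zeta z$, and the condition $j\not\equiv1$
removes roots of unity. The assumption that $K$ is totally real or that
$p\mid c$ is used only to make $u_j$ a $p$-th power in Proposition
\ref{primitive}. Theorem \ref{HT}, and with it Faltings' theorem, is
used only for the finitely many cycles of degree less than $D_0$.

It is natural to expect that $G_\infty(\beta)=[C_q]^\infty$ for all but
finitely many strictly preperiodic $\beta$. By Proposition
\ref{window} and its proof, what remains is to exclude relations at
large points of tail length $1$ whose greatest index is
$\log_qD+O(1)$. The two estimates above do not rule these out.
\end{rem}

\begin{thebibliography}{BDGHT21}

\bibitem[AD00]{AD}
F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in
abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem[BDGHT21]{BDGHT}
A.~Bridy, J.~R. Doyle, D.~Ghioca, L.-C. Hsia, and T.~J. Tucker,
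\emph{Finite index theorems for iterated Galois groups of unicritical
polynomials}, Trans. Amer. Math. Soc. \textbf{374} (2021), 733--753.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
Cambridge University Press, Cambridge, 2006.

\bibitem[Bom83]{Bombieri}
E.~Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''},
Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem[BT19]{BT}
A.~Bridy and T.~J. Tucker, \emph{Finite index theorems for iterated
Galois groups of cubic polynomials}, Math. Ann. \textbf{373} (2019),
37--72.

\bibitem[Dob79]{Dob}
E.~Dobrowolski, \emph{On a question of Lehmer and the number of
irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979),
391--401.

\bibitem[DZ07]{DZ}
R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems
(Hilbert irreducibility and invariant sets for polynomial maps)}, Duke
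Math. J. \textbf{139} (2007), 527--554.

\bibitem[HT25]{HT}
M.~Han and T.~J. Tucker, \emph{Finite index theorems for iterated
Galois groups of preperiodic points for unicritical polynomials},
arXiv:2508.00266.

\bibitem[JL17]{JL}
R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int.
J. Number Theory \textbf{13} (2017), 2299--2318.

\bibitem[Jon13]{Jones}
R.~Jones, \emph{Galois representations from pre-image trees: an
arboreal survey}, Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr.
(2013), 107--136.

\bibitem[Mih04]{Mih}
P.~Mih\u{a}ilescu, \emph{Primary cyclotomic units and a proof of
Catalan's conjecture}, J. Reine Angew. Math. \textbf{572} (2004),
167--195.

\bibitem[Odo88]{Odoni}
R.~W.~K. Odoni, \emph{Realising wreath products of cyclic groups as
Galois groups}, Mathematika \textbf{35} (1988), 101--113.

\bibitem[PT26]{PT}
W.~Peng and T.~J. Tucker, \emph{Towards a theory of isogeny for
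arboreal representations}, arXiv:2612.43359.

\bibitem[Rib75]{Ribet}
K.~A. Ribet, \emph{On $\ell$-adic representations attached to modular
forms}, Invent. Math. \textbf{28} (1975), 245--275.

\bibitem[Ser72]{Serre}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini
des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Sou79]{Soule}
C.~Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de
nombres et cohomologie \'etale}, Invent. Math. \textbf{55} (1979),
251--295.

\bibitem[Sto92]{Stoll92}
M.~Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials},
Arch. Math. (Basel) \textbf{59} (1992), 239--244.

\bibitem[Sto26]{Stoll26}
M.~Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois
group?}, arXiv:2611.14014.

\bibitem[Was97]{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Graduate Texts in Mathematics, vol.~83, Springer, New York, 1997.

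\bibitem[Wei13]{Weibel}
C.~A. Weibel, \emph{The $K$-book: an introduction to algebraic
$K$-theory}, Graduate Studies in Mathematics, vol.~145, Amer. Math.
Soc., Providence, RI, 2013.

\end{thebibliography}

\end{document}
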